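\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Consistent periodograms for serial dependence measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The periodogram is a standard example of an inconsistent estimator. We show that, when auto-covariances are replaced by another dependence measure, the inconsistency comes only from the linear part of that measure. We determine all continuous functionals of the copula which have a nonnegative spectrum for every stationary process. For each of them the unsmoothed periodogram of the nonlinear part is consistent, and no mixing rate is needed. For rank correlations of $\beta$-mixing processes it is asymptotically normal at rate $\sqrt n$, while no estimator of the spectral density attains this rate if a linear part is present. In particular, every measure which has a spectrum and characterizes independence has a consistent periodogram.
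\end{abstract}

\section{Introduction}\label{sec1}

Two facts shape the spectral analysis of a stationary time series $\{X_t\}_{t\in\Z}$. The Fourier transform of the auto-covariances is nonnegative. Its sample version, the periodogram, is inconsistent, so that one has to smooth, choose a bandwidth and accept a rate slower than $\sqrt n$.

Since covariances miss nonlinear dependence, several authors have introduced families of spectra indexed by quantile levels or by the arguments of a characteristic function [see Hong (1999, 2000), Dette et al.\ (2015), Kley et al.\ (2016)]. These require smoothing too, unless one passes to the integrated spectrum [see Goto et al.\ (2022)]. Van Hecke, Volgushev and Dette (2017) argued for a single function
\begin{equation}\label{spec}
f_\xi(\omega)=\frac1{2\pi}\sum_{k\in\Z}\xi_ke^{-ik\omega},
\end{equation}
where $\xi_k$ measures the dependence between $X_0$ and $X_k$. They proved that lag-window estimates of \eqref{spec} based on $U$-statistics are consistent, and asymptotically normal for Kendall's $\tau$ and Spearman's $\rho$. They also found that the limiting variance for $\tau$ is governed by the spectrum of $\rho$. This leaves two basic questions. For which dependence measures is \eqref{spec} a spectral density, that is, nonnegative? And which property of the measure decides how well it can be estimated?

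The present paper answers both questions. A continuous functional of the copula has a nonnegative spectrum for every process if and only if it is a power series $\xi=\xi^{(1)}+\xi^{(2)}+\cdots$ about the independence copula whose coefficients satisfy a positivity condition. The need for smoothing is caused by $\xi^{(1)}$ alone: the \emph{raw} periodogram of $\xi-\xi^{(1)}$ is consistent for every purely nondeterministic process. For rank correlations and under mixing conditions it is asymptotically normal at the \emph{parametric} rate. Now $\xi^{(1)}=0$ whenever $\xi$ vanishes only under independence. Thus there is a single nonnegative spectral density which needs no moments, is flat exactly for pairwise independent processes, and can be estimated at rate $\sqrt n$ without a tuning parameter. For Kendall's $\tau$ we have $\tau^{(1)}=\frac23\rho$, which accounts for the variance mentioned above.

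The characterization is related to the theorems of Schoenberg (1942), Rudin (1959), Herz (1963) and FitzGerald et al.\ (1995) on functions which preserve positive definiteness, and to the tensor representations of doubly stochastic measures in Neretin (1992). For dependence measures, Jakobsen (2014) showed that mutual information matrices can be indefinite, and Robertson (2026) determined the $f$-divergences for which this does not happen. Here the form of the functional is not prescribed, and positivity is required only along stationary processes. Measures which characterize independence have been used in time series at fixed lags and in portmanteau tests [see Hong (2000), Zhou (2012), Davis et al.\ (2018)]. To our knowledge the consistency of their periodograms has not been observed. The closest phenomena are the $\sqrt n$ rates for integrated nonlinear functionals of a spectral density [see Taniguchi (1980)] and for convolutions of probability densities [see Frees (1994), Schick and Wefelmeyer (2007)].

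Section \ref{sec2} contains notation, examples and the estimators. The main results are stated in Section \ref{sec3} and proved in Section \ref{sec4}. The counting arguments behind the limit distribution are collected in Section \ref{sec5}.

\section{Examples of dependence measures and their periodograms}\label{sec2}

All processes are assumed to satisfy the following condition.
\begin{itemize}
\item[(C0)] $\{X_t\}_{t\in\Z}$ is strictly stationary with continuous marginal distribution function $F$.
\end{itemize}
Put $U_t=F(X_t)$ and let $C_k$ be the law of $(U_0,U_k)$. We regard copulas as measures on $[0,1]^2$ with the topology of weak convergence. The independence copula is $\Pi$, and $M=C_0$ is the comonotone copula.

A \emph{dependence measure} is a continuous real function $\xi$ on the copulas which is invariant under exchange of the two coordinates and satisfies $\xi(\Pi)=0$. We write $\xi_k=\xi(C_k)$. We say that $\xi$ \emph{has a spectrum} if $(\xi_k)_{k\in\Z}$ is positive definite (in the wide sense) for every process. The density of the corresponding spectral measure, if it exists, is denoted by $f_\xi$. For summable $(\xi_k)$ we always define $f_\xi$ by \eqref{spec}. The \emph{linear part} and the \emph{nonlinear part} of $\xi$ are
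\begin{equation}\label{lin}
\xi^{(1)}(C)=\lim_{s\downarrow0}s^{-1}\xi\big(\Pi+s(C-\Pi)\big),\qquad \eta=\xi-\xi^{(1)},
\end{equation}
provided that the limit exists.

\begin{example}\label{ex1}
(i) A dependence measure is a \emph{rank correlation} if $\xi(C)=\int h\,dC^{\otimes p}$ for a symmetric kernel $h$ which depends only on the ordering of the $p$ first coordinates and on that of the $p$ second coordinates. Then $\xi^{(1)}(C)=p\int h\,d(C\otimes\Pi^{\otimes(p-1)})$. A draw from $\Pi$ can be assembled from two draws from $C$, so $\xi^{(1)}$ and $\eta$ are again rank correlations. Examples are $\rho$, $\tau$, Hoeffding's $D$, the Bergsma--Dassios coefficient $\tau^*$ and the Blum--Kiefer--Rosenblatt coefficient
\[
R(C)=\iint\big(C(u,v)-uv\big)^2du\,dv
\]
[see Drton et al.\ (2020) for the kernels]. From $\tau(C)=4\int C\,dC-1$ we obtain $\tau^{(1)}=\frac23\rho$, the population form of the classical projection of $\tau$ on $\rho$. The nonnegative measures $D$, $R$ and $\tau^*$ have no linear part.

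(ii) Let $\xi(C)=\Cov(G(U_1,\dots,U_p),G(V_1,\dots,V_p))$, where $G$ is bounded and the pairs $(U_i,V_i)$ are independent with law $C$. Then $(\xi_k)$ is the auto-covariance function of $G$ applied to $p$ independent copies of the process, so $\xi$ has a spectrum. The five measures in (i) are of this form. For $R$ one takes $G(u,u')=\int_0^1(1\{u\le x\}-x)(1\{u'\le x\}-x)\,dx$.
\end{example}

Given $X_1,\dots,X_n$, let $F_n$ be the empirical distribution function and let $\lambda_t$ be the uniform distribution on $(F_n(X_t-),F_n(X_t)]$. Indices of the sample are read modulo $n$. We use the circular version of the empirical checkerboard copula,
\[
\hat C_{n,k}=\frac1n\sum_{t=1}^n\lambda_t\otimes\lambda_{t+k},\qquad \xi_{n,k}=\xi(\hat C_{n,k}).
\]
Let $\Z_n$ be represented by the integers in $(-n/2,n/2]$ and put $\omega_j=2\pi j/n$. The \emph{$\xi$-periodogram} is
\begin{equation}\label{per}
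I_{n,\xi}(\omega)=\frac1{2\pi}\sum_{k\in\Z_n}\xi_{n,k}e^{-ik\omega_j},\qquad \omega_j\le\omega<\omega_{j+1}.
\end{equation}
All lags enter with weight one. For $\xi=\rho$ this is the ordinary periodogram of the standardized ranks. If $\xi$ has a spectrum, then $I_{n,\xi}\ge0$ (see Section \ref{sec41}). We also consider lag-window estimates
\[
\hat f_{n,\xi}(\omega)=\frac1{2\pi}\sum_{|k|\le r_n}w(k/r_n)\,\xi_{n,k}e^{-ik\omega},
\]
where $r_n<n/2$ and $w$ is even, vanishes outside $[-1,1]$ and satisfies $|w|\le w(0)=1$.

The \emph{cells of order $N$} are the intervals $((a-1)/N,a/N]$, and a \emph{step function} is a function which is constant on the cells of some order. We identify an $N\times N$ matrix $P$ with the measure which has density $NP_{ab}$ on the product of the cells $a$ and $b$. Doubly stochastic matrices then become checkerboard copulas, and $\Pi$ is the matrix with all entries $1/N$. We write $C^{[N]}$ for the checkerboard copula which gives the products of cells the same mass as $C$. Thus $C^{[N]}\to C$, and $M^{[N]}$ is the identity matrix.

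\section{Structure and asymptotic theory}\label{sec3}

\subsection{The measures which have a spectrum}

Let $\mathcal D$ be the complex linear span of the measures $C-\Pi$. It contains $g\otimes\bar g:=g(u)\overline{g(v)}\,du\,dv$ for every complex step function $g$ with integral zero. We call a symmetric $m$-linear form $B_m$ on $\mathcal D$ \emph{positive} if $B_m(C_1-\Pi,\dots,C_m-\Pi)$ is a continuous real function of the copulas $C_1,\dots,C_m$ and
\begin{equation}\label{pos}
B_m(g_1\otimes\bar g_1,\dots,g_m\otimes\bar g_m)\ge0
\end{equation}
for all such step functions $g_1,\dots,g_m$. A process is \emph{finitely dependent} if it is $L$-dependent for some $L$.

\begin{theorem}\label{T1}
For a dependence measure $\xi$ the following are equivalent.
\begin{itemize}
\item[(i)] $\xi$ has a spectrum.
\item[(ii)] The infimum of $f_\xi(\omega)$ over all $\omega$ and all finitely dependent processes is not $-\infty$.
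\item[(iii)] There are positive forms $B_1,B_2,\dots$ such that for every copula $C$
\[
\xi(C)=\sum_{m\ge1}\xi^{(m)}(C),\qquad \xi^{(m)}(C)=B_m(C-\Pi,\dots,C-\Pi).
\]
\end{itemize}
In this case the forms are unique, every $\xi^{(m)}$ has a spectrum, and $|\xi^{(m)}(C)|\le\xi^{(m)}(M)$. In particular the series converges uniformly and its first term is the linear part \eqref{lin}.
\end{theorem}

No smoothness of $\xi$ is assumed; it is a consequence of positivity.

\begin{example}
(i) The class is strictly larger than that of Example \ref{ex1}(ii). Let $\xi(C)=\operatorname{tr}[(C^{[3]}-\Pi)^2]$. The trace of a product of two positive semidefinite matrices is nonnegative, so $\xi$ has a spectrum. Now permute the three cells of one uniform variable by each $\gamma\in S_3$. The value of $\xi$ between the variables $\gamma$ and $\gamma'$ is $-1$ if $\gamma'\gamma^{-1}$ is a $3$-cycle and $2$ otherwise. The quadratic form of this $6\times6$ matrix at the vector $(\operatorname{sgn}\gamma)$ is $-36$, so $\xi$ is not a covariance of any kind. This is the familiar gap between positivity on product vectors, as in \eqref{pos}, and positivity on all tensors [see Jamio\l kowski (1972)].

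(ii) For each of the following measures, $\sum_{k\ne0}\xi_ke^{-ik\omega}$ is unbounded below over finitely dependent processes. We use Proposition \ref{P} below with $N=3$, which requires continuity only on checkerboard copulas. The Schweizer--Wolff measure, $\sqrt R$ and the maximal correlation are nonnegative and homogeneous of degree one along rays from $\Pi$, so they are not power series. For the mutual information, $B_3(g\otimes g,g\otimes g,g\otimes g)=-\frac16(\int g^3)^2<0$ if $g$ has the values $(2,-1,-1)$. For the symmetrized coefficient of Chatterjee (2021), $B_2(g_1\otimes g_1,g_2\otimes g_2)=6\int g_1g_2\int G_1G_2$ with $G_i(v)=\int_0^vg_i$. This is negative for $g_1=(1,-1,0)$ and $g_2=(0,1,-1)$.
\end{example}

\subsection{Consistency of the periodogram}

Consistency holds under a qualitative assumption.
\begin{itemize}
\item[(C1)] $X_t=\chi((\varepsilon_{t+j})_{j\in\Z})$ for a measurable $\chi$ and a stationary sequence $\{\varepsilon_t\}$ such that $\bigcap_t\mathcal F_t$ is trivial, where $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$.
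\end{itemize}
This covers every strongly mixing process and every stationary function of an i.i.d.\ sequence. Long memory is allowed.

\begin{theorem}\label{T2}
Let $\xi$ have a spectrum and assume (C0) and (C1). Then $f_\xi$, $f_{\xi^{(1)}}$ and $f_\eta$ exist, and the following statements hold.
\begin{itemize}
\item[(i)] $\displaystyle\E\int_0^{2\pi}|I_{n,\eta}(\omega)-f_\eta(\omega)|\,d\omega\to0$. Thus $I_{n,\xi}$ is consistent if $\xi^{(1)}=0$.
\item[(ii)] If $\xi^{(1)}\neq0$, then $\liminf_n\E\int|I_{n,\xi}-f_\xi|>0$ for i.i.d.\ observations.
\item[(iii)] If $w$ is continuous and positive definite, $r_n\to\infty$ and $r_n/n\to0$, then $\E\int|\hat f_{n,\xi}-f_\xi|\to0$.
\end{itemize}
\end{theorem}

If $\xi^{(1)}\ne0$, then $\xi$ takes both signs near $\Pi$. The copulas different from $\Pi$ form a connected set, so $\xi$ vanishes at one of them. Hence \emph{every measure which has a spectrum and vanishes only at $\Pi$ has a consistent periodogram}.

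\subsection{Rate of convergence and asymptotic distribution}

We now turn to rank correlations. Their kernels need not have a product structure, and the next theorem does not use positivity.
\begin{itemize}
\item[(N1)] The $\beta$-mixing coefficients satisfy $\beta(d)\le Ad^{-a}$ for all $d\ge1$, where $a>3$.
\end{itemize}
From now on $h$ denotes a kernel of the nonlinear part $\eta$, of order $p\ge3$ (add dummy arguments if necessary). Define
\[
\psi_k(z)=p\int h(z,\cdot)\,dC_k^{\otimes(p-1)},\qquad
H(z_1,z_2)=\binom p2\int h(z_1,z_2,\cdot)\,d\Pi^{\otimes(p-2)} .
\]
Let $(G_k)_{k\in\Z}$ be centered Gaussian with
$\Cov(G_k,G_l)=\sum_{t\in\Z}\Cov(\psi_k(U_0,U_k),\psi_l(U_t,U_{t+l}))$. With independent copies $U^1,\dots,U^4$ of the process $\{U_t\}$, put
\begin{align*}
\G(\omega)&=\frac1{2\pi}\sum_{k\in\Z}G_ke^{-ik\omega},\\
\sigma^2(\omega)&=\frac1{2\pi^2}\sum_{s,t,k\in\Z}e^{ik\omega}\,
\E\Big[H\big((U^1_0,U^2_0),(U^3_0,U^4_0)\big)H\big((U^1_s,U^2_{s+k}),(U^3_t,U^4_{t+k})\big)\Big].
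\end{align*}
The proofs show that these series converge absolutely.

\begin{theorem}\label{T3}
Let $\eta$ be the nonlinear part of a rank correlation and assume (C0) and (N1).
\begin{itemize}
\item[(i)] Let $q\ge1$ be an integer with $a>3q$. There is a constant $K=K(h,A,a,q)$ such that
\[
\max_{0<j<n}\|I_{n,\eta}(\omega_j)-f_\eta(\omega_j)\|_{2q}\le Kn^{-1/2},\qquad
\sup_\omega\|\hat f_{n,\eta}(\omega)-\E\hat f_{n,\eta}(\omega)\|_{2q}\le Kn^{-1/2}
\]
for all $n$, $w$ and $r_n$. Consequently $\max_{0<j<n}|I_{n,\eta}(\omega_j)-f_\eta(\omega_j)|=O_{\mathbb P}(n^{-1/2+1/(2q)})$.
\item[(ii)] Suppose that for every $a$ condition (N1) holds with some $A$. Then, in the sense of finite-dimensional distributions,
\[
\Big(\sqrt n\,\big(I_{n,\eta}(\omega)-f_\eta(\omega)\big)\Big)_{\omega\in(0,\pi)}
\overset{\mathcal D}{\longrightarrow}\big(\G(\omega)+\sigma(\omega)N_\omega\big)_{\omega\in(0,\pi)},
\]
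where the $N_\omega$ are standard normal and independent of each other and of $\G$.
\item[(iii)] If $1-w(x)=O(x^2)$, $r_n^4/n\to\infty$ and $r_n^2/n\to0$, then $\sqrt n(\hat f_{n,\eta}-f_\eta)$ converges weakly to $\G$ in $C[0,2\pi]$.
\end{itemize}
\end{theorem}

Smoothing therefore does not change the rate. It removes the white noise term in (ii) and gives weak convergence as a process in the frequency. If there is a linear part, no method attains the parametric rate. Let $\mathcal P_a$ be the class of processes which satisfy (C0) and (N1) with $A=1$.

\begin{theorem}\label{T4}
Let $\xi$ have a spectrum and $\xi^{(1)}\ne0$. For every $\omega$ and $a>3$ there is a $c>0$ such that for all large $n$
\[
\inf_{\tilde f_n}\sup_{\mathcal P_a}\E\big(\tilde f_n-f_\xi(\omega)\big)^2\ge c\,n^{-1+1/(2a+3)},
\]
where the infimum is over all estimators based on $X_1,\dots,X_n$.
\end{theorem}

For a rank correlation with a spectrum and $\omega\in(0,\pi)$, three properties are thus equivalent: the linear part vanishes; the raw periodogram is consistent for all processes satisfying (C1); and $f_\xi(\omega)$ can be estimated at rate $\sqrt n$ uniformly over $\mathcal P_a$. We do not claim that the exponent in Theorem \ref{T4} is optimal.

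\begin{example}
(i) The function $f_R$ is constant if and only if the process is pairwise independent. Here $\eta=R$ and $H((u,v),(u',v'))=G(u,u')G(v,v')$ almost everywhere, with $G$ from Example \ref{ex1}(ii). Since $\iint G^2=R(M)=1/90$, we obtain for i.i.d.\ data and $0<\omega<\pi$
\[
\sqrt n\,\big(180\pi\,I_{n,R}(\omega)-1\big)\overset{\mathcal D}{\longrightarrow}\mathcal N(0,2).
\]

(ii) For Kendall's $\tau$ we have $f_\tau\ge\frac23f_\rho$, and under (N1), for every bandwidth,
\[
\hat f_{n,\tau}(\omega)-\E\hat f_{n,\tau}(\omega)=\tfrac23\big(\hat f_{n,\rho}(\omega)-\E\hat f_{n,\rho}(\omega)\big)+O_{\mathbb P}(n^{-1/2}).
\]
This explains the factor $\frac49f_\rho^2(\omega)$ found by Van Hecke et al.\ (2017). The part $f_\tau-\frac23f_\rho$ does not appear in the variance because it is estimated at a faster rate.
\end{example}

\begin{remark}
The spectrum of $\xi^{(m)}$ is an $m$-fold convolution of copula spectra, see \eqref{conv}, and its periodogram is the same convolution of ordinary periodograms. For $m\ge2$ the convolution does the averaging which is usually done by a window. It also affects the interpretation: through $\xi^{(2)}$, a cycle of frequency $\lambda$ appears at the frequencies $0$ and $\pm2\lambda$.
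\end{remark}

\section{Proofs}\label{sec4}

Let $\T=\R/2\pi\Z$. The letter $K$ denotes constants which may change from line to line.

\subsection{Proof of Theorem \ref{T1}}\label{sec41}

We state two auxiliary results and deduce the theorem from them. If $x_k=\int_\T e^{ik\lambda}d\mu(\lambda)$ for a complex measure $\mu$, let $\|x\|_A$ be the total variation of $\mu$. This norm is submultiplicative for pointwise products and lower semicontinuous for pointwise convergence. Call a sequence of copulas $(C_k)_{k\in\Z}$ \emph{positive definite} if $k\mapsto\int g(u)\overline{g(v)}\,dC_k$ is positive definite for all step functions $g$ with integral zero. Both the lag copulas of a process and the periodic sequence $(\hat C_{n,k})_k$ have this property.

\begin{lemma}\label{L}
Let $B_m$ be a positive form. There are numbers $\epsilon_N\to0$ such that, for every positive definite sequence of copulas, $(\xi^{(m)}(C_k))_k$ is positive definite and
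\[
\big\|\big(\xi^{(m)}(C_k)-\xi^{(m)}(C_k^{[N]})\big)_k\big\|_A\le\epsilon_N .
\]
\end{lemma}

For a stationary process $\{Y_t\}$ with uniform marginal distribution on $\{1,\dots,N\}$, the \emph{lag matrices} are $P_k(a,b)=N\,\mathbb P(Y_0=a,Y_k=b)$.

\begin{proposition}\label{P}
Let $\varphi$ be a continuous real function on the doubly stochastic $N\times N$ matrices with $\varphi(P^T)=\varphi(P)$ and $\varphi(\Pi)=0$. Suppose that $\sum_{k\ne0}\varphi(P_k)e^{-ik\omega}\ge-K$ for all $\omega$ and all finitely dependent processes of this kind. Then there are real symmetric multilinear forms $B_m$ on the matrices with zero row and column sums, whose complex extensions satisfy \eqref{pos}, such that $\varphi_m(T)=B_m(T,\dots,T)$ obeys
\begin{equation}\label{fin}
\varphi(P)=\sum_{m\ge1}\varphi_m(P-\Pi),\qquad|\varphi_m(P-\Pi)|\le\varphi_m(M^{[N]}-\Pi)
\end{equation}
for every doubly stochastic $P$.
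\end{proposition}

Lemma \ref{L} gives (iii)$\Rightarrow$(i), and also $I_{n,\xi}\ge0$ under (iii). The implication (i)$\Rightarrow$(ii) is obvious. Assume (ii). If $\{Y_t\}$ is finitely dependent and the $V_t$ are i.i.d.\ uniform and independent of it, then $(Y_t-V_t)/N$ is finitely dependent with lag copulas $P_k$ for $k\ne0$. Hence Proposition \ref{P} applies to $\xi$ for every $N$.

For a checkerboard copula $C$, the function $s\mapsto\xi(\Pi+s(C-\Pi))$ on $[0,1)$ therefore extends to a holomorphic function on the unit disc which is bounded by $\|\xi\|_\infty$. Checkerboard copulas are dense and $\xi$ is continuous. By Vitali's theorem the same holds for every copula $C$, and the Taylor coefficients $\xi^{(m)}(C)$ are continuous in $C$. Passing to the limit in \eqref{fin} gives $|\xi^{(m)}(C)|\le\xi^{(m)}(M)$ and $\sum_m\xi^{(m)}(M)\le\|\xi\|_\infty$. Letting $s\uparrow1$ we obtain $\xi=\sum_m\xi^{(m)}$. Finally, the polarization formula
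\[
B_m(C_1-\Pi,\dots,C_m-\Pi)=\frac{m^m}{m!}\sum_{S\subset\{1,\dots,m\}}(-1)^{m-|S|}\,\xi^{(m)}\Big(\Pi+\frac1m\sum_{i\in S}(C_i-\Pi)\Big)
\]
holds for checkerboard copulas. Its right side is continuous. Hence it is affine in each $C_i$ and vanishes for $C_i=\Pi$, for arbitrary copulas, and so it extends to a multilinear form on $\mathcal D$. This proves (iii) and uniqueness. \hfill$\Box$

\subsubsection{Proof of Lemma \ref{L}}

First let the $C_k$ be checkerboard copulas of an order $N'$ which is a multiple of $N$, and regard them as matrices. By the matrix form of Herglotz's theorem, $C_k-\Pi=\int e^{ik\lambda}S(\lambda)\,d\mu(\lambda)$, where $\mu\ge0$ and $S(\lambda)$ is positive semidefinite with zero row sums. Such matrices are sums of terms $g\otimes\bar g$. On them $B_m$ is therefore nonnegative, and increasing in each argument for the semidefinite order. The first claim follows from
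\begin{equation}\label{conv}
\xi^{(m)}(C_k)=\int e^{ik(\lambda_1+\dots+\lambda_m)}B_m\big(S(\lambda_1),\dots,S(\lambda_m)\big)\,d\mu^{\otimes m}.
\end{equation}

As a matrix of order $N'$, $\Lambda=M^{[N]}$ is an orthogonal projection, and $C_k^{[N]}=\Lambda C_k\Lambda$. Let $\Lambda'=M^{[N']}-\Lambda$ be the complementary projection. For $S\ge0$ and $t>0$,
\[
\pm(S-\Lambda S\Lambda)\le t\,\Lambda S\Lambda+(1+t^{-1})\Lambda'S\Lambda' .
\]
The matrix $C_0$ is symmetric and doubly stochastic, so $\int S\,d\mu\le M^{[N']}-\Pi$. It follows that $\int\Lambda S\Lambda\,d\mu\le M^{[N']}-\Pi$ and $\int\Lambda'S\Lambda'\,d\mu\le\Lambda'$. Replace $S$ by $\Lambda S\Lambda$ in \eqref{conv}, one argument at a time. This bounds the norm in the lemma by
\[
mt\,\xi^{(m)}(M^{[N']})+m(1+t^{-1})B_m\big(M^{[N']}-M^{[N]},M^{[N']}-\Pi,\dots,M^{[N']}-\Pi\big).
\]
For a general sequence apply both results to $C_k^{[N']}$ and let $N'\to\infty$. Positive definiteness is preserved, and the bound holds with $M$ in place of $M^{[N']}$. Its second term tends to zero as $N\to\infty$, and $t$ is arbitrary. \hfill$\Box$

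\subsubsection{Proof of Proposition \ref{P}}

\emph{Step 1: arbitrary stationary processes.} Let $Y$ be stationary with uniform marginals and lag matrices $P_k$. Take independent copies $Y^{(s)}$, $s\in\Z$, and independent uniform marks attached to the integers. As in the min-hash construction of Broder (1997), let $s(t)$ be the position of the largest mark in $\{t,\dots,t+L-1\}$. The process $Y_t^{(s(t))}$ is stationary and finitely dependent, with lag matrices $\Pi+\frac{(L-|k|)_+}{L+|k|}(P_k-\Pi)$. Letting $L\to\infty$, we see that the sequence which equals $K$ at $0$ and $\varphi(P_k)$ at $k\ne0$ is positive definite.

\emph{Step 2: positive definite functions on tori.} Let $ds$ be the uniform distribution on $\T$. Let $p(\cdot|s)$ be probability vectors on $\{1,\dots,N\}$, measurable in $s$, with $\int p(a|s)\,ds=1/N$. The matrices
\[
P^\theta(a,b)=N\int p(a|s)\,p(b|s+\theta)\,ds
\]
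are doubly stochastic, are continuous in $\theta$ and have average $\Pi$. For a probability measure $\nu$ on $\T$ put $\Psi(\nu)=\varphi(\int P^\theta d\nu(\theta))$, and define $\Phi_r(\theta_1,\dots,\theta_r)=\Psi(r^{-1}\sum_j\delta_{\theta_j})$.

Let $\alpha_1,\dots,\alpha_r,2\pi$ be rationally independent. Draw $s\in\T$ and $j\in\{1,\dots,r\}$ uniformly and independently. Given these, draw the $Y_t$ independently from $p(\cdot|s+t\alpha_j)$. This process is stationary, and $\varphi(P_k)=\Phi_r(k\alpha)$ for $k\ne0$. By Weyl's theorem, the Fourier coefficient of $\Phi_r$ at $l\in\Z^r$ is
\[
\mu_r(l)=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\varphi(P_k)e^{-ik\,l\cdot\alpha}.
\]
This is the mass at $l\cdot\alpha$ of the spectral measure from Step 1, so $\mu_r(l)\ge0$. Since $\Phi_r$ is continuous, Fej\'er's theorem gives $\sum_l\mu_r(l)=\Phi_r(0)=\Psi(\delta_0)$.

\emph{Step 3: expansion of $\Psi$.} We use the law of large numbers as in the proof of Schoenberg's theorem by Ressel (1976). Put $\hat\nu(l)=\int e^{il\theta}d\nu(\theta)$. For a finitely supported family $\kappa=(\kappa_l)_{l\ne0}$ of nonnegative integers write
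\[
\hat\nu^\kappa=\prod_l\hat\nu(l)^{\kappa_l},\qquad|\kappa|=\sum_l\kappa_l,\qquad\langle\kappa\rangle=\sum_l|l|\kappa_l .
\]
Let $c_r(\kappa)$ be the $\mu_r$-mass of the vectors which have exactly $\kappa_l$ entries equal to $l$, for every $l\ne0$. If the $\theta_j$ are i.i.d.\ with law $\nu$, then
\[
\sum_\kappa c_r(\kappa)\hat\nu^\kappa=\E\,\Phi_r(\theta_1,\dots,\theta_r)\longrightarrow\Psi(\nu)\qquad(r\to\infty).
\]
Take the Poisson kernel $\nu_x$, for which $\hat\nu_x(l)=x^{|l|}$ and $0<x<1$. We get
\[
\limsup_r\sum_{\langle\kappa\rangle>L}c_r(\kappa)\le\frac{\Psi(\delta_0)-\Psi(\nu_x)}{1-x^L}.
\]
The right side is small if first $x$ is close to $1$ and then $L$ is large. Only finitely many $\kappa$ satisfy $\langle\kappa\rangle\le L$. So a subsequence of $(c_r)$ converges in $\ell^1$ to some $c\ge0$, and
\begin{equation}\label{Psi}
\Psi(\nu)=\sum_\kappa c(\kappa)\hat\nu^\kappa\qquad\text{for all }\nu .
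\end{equation}

\emph{Step 4: expansion near $\Pi$.} Let $g_1,\dots,g_q\in\mathbb C^N$ have sum zero and $\sum_l\|g_l\|_\infty\le\frac12$. Assume that the matrices $T_l=g_lg_l^*/N$, which correspond to $g_l\otimes\bar g_l$, span the complex matrices with zero row and column sums. After scaling, every finite list of vectors with sum zero can be extended to such a list. Choose $p(a|s)=N^{-1}(1+2\re\sum_lg_l(a)e^{-ils})$. Then $P^\theta=\Pi+2\re\sum_lT_le^{il\theta}$. Apply \eqref{Psi} to the density $1+2\re\sum_lz_le^{-il\theta}$, where $z\in\mathbb C^q$ is small. It shows that
\[
\varphi\Big(\Pi+\sum_l(z_lT_l+\bar z_l\bar T_l)\Big)
\]
is an absolutely convergent power series in $z$ and $\bar z$ with nonnegative coefficients.

The real linear map $z\mapsto\sum_l(z_lT_l+\bar z_l\bar T_l)$ is onto the real matrices with zero row and column sums. Composing with a linear right inverse, we find $\varphi(\Pi+T)=\sum_{m\ge1}\varphi_m(T)$ for small $T$, with homogeneous polynomials $\varphi_m$ of degree $m$. They are determined by $\varphi$ along rays and so do not depend on the list. Let $B_m$ be their polarizations. Again by comparison along rays, the part of degree $m$ of the series in $z,\bar z$ is $\varphi_m(\sum_l(z_lT_l+\bar z_l\bar T_l))$. For $m\le q$ the coefficient of $z_1\cdots z_m$ is $m!\,B_m(T_1,\dots,T_m)$. This proves \eqref{pos}.

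\emph{Step 5: global expansion.} Let $P$ be doubly stochastic and such that $LP$ has positive integer entries for some integer $L$. The directed graph with $LP_{ab}$ edges from $a$ to $b$ has an Euler circuit $y_1,\dots,y_{NL}$. Divide $\T$ into $NL$ equal arcs and let $p(\cdot|s)$ be the point mass at $y_j$ on the $j$th arc. Then $P^0=M^{[N]}$ and $P^{2\pi/(NL)}=P$. Apply \eqref{Psi} to the mixture of $\delta_\theta$ and the uniform distribution with weights $x$ and $1-x$:
\[
\varphi\big(\Pi+x(P^\theta-\Pi)\big)=\sum_mx^m\sum_{|\kappa|=m}c(\kappa)\,e^{i\theta\sum_ll\kappa_l},\qquad0\le x\le1.
\]
By Step 4 the inner sum equals $\varphi_m(P^\theta-\Pi)$. Its modulus is at most its value at $\theta=0$, and these values are summable. This gives \eqref{fin} for a dense set of matrices $P$, and by uniform convergence for all of them. \hfill$\Box$

\subsection{Proof of Theorem \ref{T2}}

For an $n$-periodic sequence, $\|\cdot\|_A$ is the $L^1$ norm of the associated step function \eqref{per}. In case (iii) it also dominates the $L^1$ norm of the lag-window sum, because the weights $w(k/r_n)$ are the Fourier coefficients of a probability measure. We may therefore make approximations in $\|\cdot\|_A$, provided that they are uniform in $n$.

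The terms of order $m>m_0$ have norm at most $\sum_{m>m_0}\xi^{(m)}(M)$, both in the sample and in the population. By Lemma \ref{L} we may replace each remaining $\xi^{(m)}(C)$ by $\xi^{(m)}(C^{[N]})$. This is a linear combination of products
\[
\zeta(C)=\prod_{i=1}^m\int g_i(u)g_i'(v)\,dC(u,v),
\]
where $g_i,g_i'$ are centered indicators of cells. It suffices to show that $f_\zeta$ exists, to prove (i) for $\zeta$ when $m\ge2$, and to prove (iii) for $\zeta$ when $m\ge1$.

Write $\hat\gamma_k(y,z)=n^{-1}\sum_ty_tz_{t+k}$ and $\|y\|_n^2=n^{-1}\sum_ty_t^2$. The Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{CS}
\|\hat\gamma(y,z)\|_A\le\|y\|_n\|z\|_n,\qquad\|(\E Y_0Z_k)_k\|_A\le\|Y_0\|_2\|Z_0\|_2
\end{equation}
for jointly stationary $Y$ and $Z$. Put $Y^i_t=g_i(U_t)$ and $Z^i_t=g_i'(U_t)$. We have $\zeta_{n,k}=\prod_i\hat\gamma_k(\hat Y^i,\hat Z^i)$ with $\hat Y^i_t=\int g_i\,d\lambda_t$ and $\hat Z^i_t=\int g_i'\,d\lambda_t$. These agree with $Y^i_t$ and $Z^i_t$ unless $U_t$ is within $\|F_n-F\|_\infty$ of an endpoint of a cell. Condition (C1) implies ergodicity, so the Glivenko--Cantelli theorem and \eqref{CS} allow us to drop the hats.

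Next we use a martingale approximation [compare Peligrad and Wu (2010)]. Replace each $Y_t=Y^i_t$ by
\[
\tilde Y_t=\E[Y_t|\mathcal F_{t+J}]-\E[Y_t|\mathcal F_{t-J}]=\sum_{-J<j\le J}\big(\E[Y_t|\mathcal F_{t+j}]-\E[Y_t|\mathcal F_{t+j-1}]\big),
\]
and treat $Z^i_t$ in the same way. These variables are bounded by $2$, and $\tilde Y_0\to Y_0$ in $L^2$ as $J\to\infty$ by (C1). By \eqref{CS} the expected error in $\|\cdot\|_A$ tends to zero uniformly in $n$, and so does the error in the population.

Let $\gamma_k^i=\E\tilde Y^i_0\tilde Z^i_k$ and $\hat\gamma^i_k=\hat\gamma_k(\tilde Y^i,\tilde Z^i)$. Then $\gamma^i_k=0$ for $|k|\ge2J$. So the measure with coefficients $\zeta_k$ is a limit in total variation of trigonometric polynomials, and $f_\zeta$ exists.

Now fix $J$. For fixed $k$ the ergodic theorem gives $\hat\gamma^i_k\to\gamma^i_k$. For $2J\le|k|\le n/2$, $n\hat\gamma^i_k$ consists of two sums of products, at the time differences $|k|$ and $n-|k|$. Expand the later factor of each product into its $2J$ martingale differences. Each of the two sums becomes a sum of $2J$ martingales with bounded increments, and therefore $\E|\hat\gamma^i_k|^4\le K_Jn^{-2}$. For $m\ge2$ we conclude that
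\[
\sum_{k\in\Z_n}\E\Big|\prod_i\hat\gamma^i_k-\prod_i\gamma^i_k\Big|^2\le o(1)+n\cdot K_Jn^{-2}\to0 .
\]
Parseval's identity on $\Z_n$ and the continuity of the approximating trigonometric polynomial prove (i). For (iii) and $m\ge1$ the lags $2J\le|k|\le r_n$ contribute $O(r_n/n)$, and Parseval's identity on $\T$ applies.

For (ii), diagonalize the real symmetric positive semidefinite form $(g,g')\mapsto B_1(g\otimes g')$ on the centered step functions of order $N$. This gives $\xi^{(1)}(C^{[N]})=\sum_ie_i\int g_i(u)g_i(v)\,dC$ with orthonormal $g_i$ and $e_i\ge0$. Along $N=2,4,8,\dots$ the largest $e_i$ is nondecreasing, and it eventually exceeds some $e_*>0$. As above we may replace ranks by the $U_t$. For i.i.d.\ data and $\omega\ne0,\pi$, Lindeberg's theorem shows that the periodogram of this functional converges in law to $(2\pi)^{-1}\sum_ie_iE_i$, with independent standard exponential $E_i$. Since $\inf_x\E|E_1-x|=\log2$, Fatou's lemma shows that its expected $L^1$ distance from any fixed function has lower limit at least $e_*\log2$. Letting $N\to\infty$ and using Lemma \ref{L} and part (i) proves (ii). \hfill$\Box$

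\subsection{Proof of Theorem \ref{T3}: main arguments}\label{sec43}

Put $b(d)=(1+|d|)^{-a}$. Distances between indices are measured on the circle $\Z_n$. We repeatedly use the following \emph{decoupling} property. If a bounded number of sample indices is split into two groups at distance at least $d$, then the joint law of the two groups of observations is within $Kb(d)$ of the product of their laws in total variation. To see this, order the indices and apply the definition of $\beta$ wherever the group changes.

Extend $h$ to tied arguments by averaging over random tie-breaks, independently in the two coordinates. Let $Z_{t,k}=(U_t,U_{t+k})$ and $\hat P_k=n^{-1}\sum_t\delta_{Z_{t,k}}$. Then $\eta_{n,k}=\int h\,d\hat P_k^{\otimes p}$. Put $\bar P_k=\E\hat P_k$ and $\Delta_k=\hat P_k-\bar P_k$. For $k\in\Z_n$, exactly $|k|$ of the pairs $Z_{t,k}$ wrap around, and these have time difference $n-|k|\ge|k|$. Hence, in total variation,
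\begin{equation}\label{tv}
\|C_k-\Pi\|\le Kb(k),\qquad\|\bar P_k-C_k\|\le K|k|b(k)/n .
\end{equation}
The statements \eqref{deg}, \eqref{mom} and \eqref{mean}--\eqref{cub} below are proved in Section \ref{sec5}. The first is
\begin{equation}\label{deg}
\int h(z,\cdot)\,d\Pi^{\otimes(p-1)}=0,\qquad
\int_0^1H(z,(u,v))\,du=0,\qquad\int_0^1H(z,(u,v))\,dv=0,
\end{equation}
for all values of the remaining variables. The second is that, for bounded measurable $g$ and uniformly in $k$,
\begin{equation}\label{mom}
\Big\|\int g\,d\Delta_k^{\otimes c}\Big\|_{2q}\le K\|g\|_\infty n^{-c'/2}\qquad\text{if }c'\le c\text{ and }qc'<a .
\end{equation}

With $h_{c,k}=\binom pc\int h\,dC_k^{\otimes(p-c)}$, a function of $c$ pairs, we have
\[
\eta_{n,k}=\sum_{c=0}^p\int h_{c,k}\,d(\hat P_k-C_k)^{\otimes c}.
\]
The terms with $c\le2$ add up to $V_k=\int H_k\,d\hat P_k^{\otimes2}$, where
\[
H_k(z_1,z_2)=\eta_k+\tfrac12\psi_k^\circ(z_1)+\tfrac12\psi^\circ_k(z_2)+h^\circ_{2,k}(z_1,z_2)
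\]
and $^\circ$ denotes centering under $C_k$ in each pair. By \eqref{deg}, the same construction with $\Pi$ in place of $C_k$ yields $H$. Therefore
\begin{equation}\label{Hk}
|\eta_k|+\|\psi_k\|_\infty+\|H_k-H\|_\infty\le Kb(k).
\end{equation}
Put $\Theta_k=\int h_{3,k}\,d\Delta_k^{\otimes3}$. From \eqref{tv} and \eqref{mom} we obtain, uniformly in $k\in\Z_n$,
\begin{align}
\big\|\eta_{n,k}-\eta_k-\textstyle\int\psi_k\,d\Delta_k\big\|_2&\le Kn^{-1},\label{e1}\\
\|\eta_{n,k}-V_k\|_{2q}&\le Kn^{-3/2}\quad(a>3q),\label{e2}\\
\|\eta_{n,k}-V_k-\Theta_k\|_2&\le Kn^{-2}\quad(a>4).\label{e3}
\end{align}

The $V_k$ cannot be bounded one at a time, since there are $n$ of them and each fluctuates at least on the scale $1/n$ in general. We show that there is a number $m_n$, not depending on $k$, with
\begin{equation}\label{mean}
\sum_{k\in\Z_n}|\E V_k-\eta_k-m_n|\le K/n .
\end{equation}
We also show that for all weights $|c_k|\le1$ the cumulants of order $Q\ge2$ satisfy
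\begin{equation}\label{cum}
\Big|\cum_Q\Big(\sum_{k\in\Z_n}c_kV_k\Big)\Big|\le Kn^{Q-\kappa}\qquad\text{if }0\le\kappa\le\frac{5Q-1}3\text{ and }\kappa<a .
\end{equation}
Finally, let $\omega_j$ and $\omega_{j'}$ be the Fourier frequencies which belong to $\omega,\omega'\in(0,\pi)$ in \eqref{per}, and put $S_n(\omega)=(2\pi)^{-1}\sum_kV_ke^{-ik\omega_j}$. This is real, by the symmetry of $\eta$. We show that
\begin{align}
n\Cov\big(S_n(\omega),S_n(\omega')\big)&\to\Cov\big(\G(\omega),\G(\omega')\big)+\sigma^2(\omega)1\{\omega=\omega'\},\label{cov}\\
n\,\E\Big|\sum_{k\in\Z_n}\Theta_ke^{-ik\omega_j}\Big|^2&\to0.\label{cub}
\end{align}

To prove (i), take $\kappa=3Q/2$ in \eqref{cum} for $2\le Q\le2q$. Applied to real and imaginary parts, this gives $\|\sum_kc_k(V_k-\E V_k)\|_{2q}\le Kn^{-1/2}$. Together with \eqref{e2} it proves the bound for $\hat f_{n,\eta}$. For the periodogram we also use \eqref{mean}. The constant $m_n$ drops out because $\sum_ke^{-ik\omega_j}=0$ for $0<j<n$, and $\sum_{|k|\ge n/2}|\eta_k|\le Kn^{-2}$. The bound for the maximum follows from Markov's inequality.

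To prove (ii), note that \eqref{e3}, \eqref{mean}, \eqref{cub} and the Lipschitz continuity of $f_\eta$ give
\[
\sqrt n\big(I_{n,\eta}(\omega)-f_\eta(\omega)\big)=\sqrt n\big(S_n(\omega)-\E S_n(\omega)\big)+o_{\mathbb P}(1).
\]
For $Q\ge3$ we have $(5Q-1)/3>3Q/2$. By \eqref{cum}, the cumulants of order $Q\geq3$ of every linear combination of the leading terms tend to zero. The claim now follows from \eqref{cov}.

To prove (iii), observe that $\sum_{k\in\Z}|1-w(k/r_n)||\eta_k|\le Kr_n^{-2}=o(n^{-1/2})$. The errors in \eqref{e1} add up to $O(r_n/n)=o(n^{-1/2})$. It remains to consider the coefficients $w(k/r_n)\sqrt n\int\psi_k\,d\Delta_k$. Finitely many of them converge jointly to the $G_k$, by the central limit theorem for bounded stationary sequences with summable mixing coefficients [see Ibragimov (1962)]. By \eqref{mom} and \eqref{Hk} their $L^2$ norms are at most $Kb(k)$, which is summable. Hence the sequence of coefficients converges weakly in $\ell^1(\Z)$, and its Fourier transform converges weakly in $C[0,2\pi]$. \hfill$\Box$

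\subsection{Proof of Theorem \ref{T4}}

Since $\xi^{(1)}\ne0$, there is a real step function $g$ with $\int g=0$, $|g|\le1$ and $B_1(g\otimes g)>0$. Let $r=\lfloor n^{1/(2a+3)}\rfloor$ and $\theta=(4rn)^{-1/2}$. For large $n$ we have $r\ge2$, $\theta r\le\frac14$ and $\theta r^2\le r^{-a}$. Consider the Markov chain of order $r$ in which $U_t$ has the conditional density
\[
u\mapsto1+\theta g(u)\sum_{j=1}^r\cos(j\omega)\,g(U_{t-j}).
\]
Given the past, a block of $r$ consecutive values has density at least $1-\theta r^2$. By Doeblin's argument there is a stationary version, and $\beta(d)\le(\theta r^2)^{\lceil d/r\rceil}\le r^{-a\lceil d/r\rceil}\le d^{-a}$. Moreover $|\E g(U_0)|\le\theta r|\E g(U_0)|$, so $\E g(U_0)=0$ and the marginal distribution is uniform. Thus the chain belongs to $\mathcal P_a$.

For $k\ge1$ the measure $C_k-\Pi$ has the density
\[
e_k(u,v)=\theta g(v)\sum_{j=1}^r\cos(j\omega)\,\E[g(U_{k-j})|U_0=u].
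\]
Let $s_k=\|e_k\|_\infty$. The term $j=k$ is $\theta\cos(k\omega)g(u)g(v)$, and it is present for $k\le r$. The other terms are together bounded by $\theta\sum_{j\le r,\,j\ne k}s_{|k-j|}$. Summing over $k\le L$, with $L\ge r$, gives $\sum_{k\le L}s_k\le\theta r+2\theta r\sum_{k\le L}s_k$. Hence $\sum_ks_k\le2\theta r$, and the bounds for the terms $j\ne k$ add up to at most $4\theta^2r^2$.

If $e\ne0$ is a bounded real density with zero marginals, then $\Pi+e/\|e\|_\infty$ is a copula. So $|B_m(e,\dots,e)|\le\|e\|_\infty^m\xi^{(m)}(M)$ by Theorem \ref{T1}. Consequently
\[
f_\xi(\omega)-\frac{\xi(M)}{2\pi}=\frac\theta\pi B_1(g\otimes g)\sum_{k=1}^r\cos^2(k\omega)+O(\theta^2r^2)\ge c\,\theta r
\]
for large $n$. Here $\xi(M)/(2\pi)$ is the spectral density of an i.i.d.\ uniform sequence.

By the chain rule, convexity and the $\chi^2$ bound, the Kullback--Leibler divergence of the law of $(U_1,\dots,U_n)$ from the uniform law is at most
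\[
n\theta^2\,\E\Big(\sum_{j=1}^r\cos(j\omega)g(U_{-j})\Big)^2\le n\theta^2r\Big(1+2\sum_ks_k\Big)\le\frac12 .
\]
Le Cam's two-point bound shows that the maximal risk is at least a constant multiple of $(\theta r)^2=r/(4n)$. \hfill$\Box$

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt\parsep0pt}
\item Broder, A.~Z. (1997). On the resemblance and containment of documents. In \emph{Compression and Complexity of Sequences}, 21--29. IEEE.
\item Chatterjee, S. (2021). A new coefficient of correlation. \emph{J. Amer. Statist. Assoc.}, 116:2009--2022.
\item Davis, R.~A., Matsui, M., Mikosch, T. and Wan, P. (2018). Applications of distance correlation to time series. \emph{Bernoulli}, 24:3087--3116.
\item Dette, H., Hallin, M., Kley, T. and Volgushev, S. (2015). Of copulas, quantiles, ranks and spectra: an $L_1$-approach to spectral analysis. \emph{Bernoulli}, 21:781--831.
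\item Drton, M., Han, F. and Shi, H. (2020). High-dimensional consistent independence testing with maxima of rank correlations. \emph{Ann. Statist.}, 48:3206--3227.
\item FitzGerald, C.~H., Micchelli, C.~A. and Pinkus, A. (1995). Functions that preserve families of positive semidefinite matrices. \emph{Linear Algebra Appl.}, 221:83--102.
\item Frees, E.~W. (1994). Estimating densities of functions of observations. \emph{J. Amer. Statist. Assoc.}, 89:517--525.
\item Goto, Y., Kley, T., Van Hecke, R., Volgushev, S., Dette, H. and Hallin, M. (2022). The integrated copula spectrum. \emph{Ann. Statist.}, 50:3563--3591.
\item Herz, C.~S. (1963). Fonctions op\'erant sur les fonctions d\'efinies-positives. \emph{Ann. Inst. Fourier}, 13:161--180.
\item Hong, Y. (1999). Hypothesis testing in time series via the empirical characteristic function: a generalized spectral density approach. \emph{J. Amer. Statist. Assoc.}, 94:1201--1220.
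\item Hong, Y. (2000). Generalized spectral tests for serial dependence. \emph{J. Roy. Statist. Soc. B}, 62:557--574.
\item Ibragimov, I.~A. (1962). Some limit theorems for stationary processes. \emph{Theory Probab. Appl.}, 7:349--382.
\item Jakobsen, S.~K. (2014). Mutual information matrices are not always positive semidefinite. \emph{IEEE Trans. Inform. Theory}, 60:2694--2696.
\item Jamio\l kowski, A. (1972). Linear transformations which preserve trace and positive semidefiniteness of operators. \emph{Rep. Math. Phys.}, 3:275--278.
\item Kley, T., Volgushev, S., Dette, H. and Hallin, M. (2016). Quantile spectral processes: asymptotic analysis and inference. \emph{Bernoulli}, 22:1770--1807.
\item Neretin, Yu.~A. (1992). Categories of bistochastic measures and representations of some infinite-dimensional groups. \emph{Mat. Sb.}, 183(2):52--76.
\item Peligrad, M. and Wu, W.~B. (2010). Central limit theorem for Fourier transforms of stationary processes. \emph{Ann. Probab.}, 38:2009--2022.
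\item Ressel, P. (1976). A short proof of Schoenberg's theorem. \emph{Proc. Amer. Math. Soc.}, 57:66--68.
\item Robertson, Z. (2026). A global characterization of $f$-divergences yielding PSD mutual-information matrices. arXiv:2601.08929.
\item Rudin, W. (1959). Positive definite sequences and absolutely monotonic functions. \emph{Duke Math. J.}, 26:617--622.
\item Schick, A. and Wefelmeyer, W. (2007). Uniformly root-$n$ consistent density estimators for weakly dependent invertible linear processes. \emph{Ann. Statist.}, 35:815--843.
\item Schoenberg, I.~J. (1942). Positive definite functions on spheres. \emph{Duke Math. J.}, 9:96--108.
\item Taniguchi, M. (1980). On estimation of the integrals of certain functions of spectral density. \emph{J. Appl. Probab.}, 17:73--83.
\item Van Hecke, R., Volgushev, S. and Dette, H. (2017). Fourier analysis of serial dependence measures. arXiv:1703.04320.
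\item Yoshihara, K. (1976). Limiting behavior of $U$-statistics for stationary, absolutely regular processes. \emph{Z. Wahrsch. Verw. Gebiete}, 35:237--252.
\item Zhou, Z. (2012). Measuring nonlinear dependence in time-series, a distance correlation approach. \emph{J. Time Series Anal.}, 33:438--457.
\end{list}}

\section{Appendix: technical details}\label{sec5}

We keep the notation of Section \ref{sec43}. Bounding moments by decoupling an isolated index goes back to Yoshihara (1976), and was adapted to lagged data by Van Hecke et al.\ (2017). The additional point here is that the lags themselves run through all of $\Z_n$.

\subsection{Two counting lemmas}

Consider finitely many affine forms with integer coefficients in $x=(x_1,\dots,x_r)$, called \emph{vertices}. Let $\mathcal G$ be a nonempty family of graphs on the vertices which is closed under adding edges. For $\Gamma\in\mathcal G$ let $W_\Gamma\subset\R^r$ be the subspace on which any two joined vertices have equal linear parts. For $x\in\Z_n^r$ let $\Gamma_d(x)$ join those vertices whose values are within distance $d$ in $\Z_n$. Let $D(x)$ be the smallest integer $d\ge0$ with $\Gamma_d(x)\in\mathcal G$.

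\begin{lemma}\label{count}
If every $W_\Gamma$ has codimension at least $\kappa$, where $0\le\kappa<a$, then for $L\ge0$
\[
n^{-r}\sum_{x:\,D(x)\ge L}b(D(x))\le K(1+L)^{\kappa-a}n^{-\kappa}.
\]
The constant does not depend on $n$, $L$ or the constant terms of the forms.
\end{lemma}

\begin{proof}
Fix $\Gamma$, and let $e$ be the codimension of $W_\Gamma$. If $\Gamma\subset\Gamma_d(x)$, then each of $e$ linearly independent integer forms takes one of at most $2d+1$ values modulo $n$. Choose a nonsingular $e\times e$ submatrix of their coefficients. Given these values and the other $r-e$ variables, the number of solutions is at most the modulus of its determinant. So the proportion of such $x$ is at most $K((d+1)/n)^e\le K((d+1)/n)^\kappa$ for $d\le n$. Now sum over $\Gamma$ and over dyadic ranges of $D$.
\end{proof}

A \emph{parallelogram} consists of the four vertices $s$, $s+k$, $s+u$, $s+u+k$ in its own three variables $(s,u,k)$. Any three of them determine the fourth.

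\begin{lemma}\label{par}
Let $\Gamma$ be a graph on the vertices of $Q\ge2$ parallelograms. Suppose that it has no isolated vertex and that it becomes connected when each parallelogram is contracted to a point. Then $\dim W_\Gamma\le(4Q+1)/3$.
\end{lemma}

\begin{proof}
Regard the vertices as linear forms on $W_\Gamma$. Their span has dimension $\dim W_\Gamma$. Starting with any parallelogram, we can add the others one at a time so that each new one has a vertex equal to an earlier vertex. If every parallelogram has at most two different vertices, the dimension is at most $Q+1\le(4Q+1)/3$.

Otherwise start with one which has at least three different vertices. At each stage let $d$ be the dimension of the span of the vertices so far. Let $y$ be the number of \emph{single} vertices, those equal to no other vertex so far. At the start either $d=3$ and $y=4$, or $d\le2$ and $y\ge2$. In both cases $d-y/3\le5/3$. Each further parallelogram raises $d$ by $0$, $1$ or $2$.

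If $d$ stays the same, then $y$ falls by at most $4$.

If $d$ rises by $1$, then $y$ falls by at most $1$. Indeed, suppose that two new vertices equal two different earlier single vertices. The other two are then outside the earlier span. They differ from each other: if they were equal and adjacent, the first two would be equal, and if they were equal and opposite, they would be the mean of the first two. So they are two new single vertices.

If $d$ rises by $2$, then modulo the earlier span the new vertices are $0$, $x$, $x'$, $x+x'$ with $x,x'$ independent. So $y$ rises by at least $2$.

In every case $d-y/3$ rises by at most $4/3$. At the end $y=0$, and therefore $d\le\frac53+\frac43(Q-1)$.
\end{proof}

\subsection{Proofs of results from Section \ref{sec43}}

\subsubsection{Proof of (\ref{deg})}

The function $h_1(z)=\int h(z,\cdot)\,d\Pi^{\otimes(p-1)}$ is a polynomial in $z=(u,v)$. If we integrate over $u$ or over $v$, the permutation formed by the $p$ points becomes uniformly distributed, so the integral is $\eta(\Pi)=0$. Thus $1+\epsilon h_1$ is the density of a copula $C$ for small $\epsilon>0$. Since $0=\eta^{(1)}(C)=p\epsilon\iint h_1^2$, we have $h_1\equiv0$.

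Let $\mu$ and $\nu$ be arbitrary distributions on $[0,1]$. Transform each first coordinate $x$ into $\mu[0,x)+V\mu\{x\}$, where $V$ is the uniform variable used for breaking its ties, and treat the second coordinates likewise with $\nu$. This preserves the orderings almost surely and turns $\mu\otimes\nu$ into $\Pi$. Hence
\[
\int h(z,\cdot)\,d(\mu\otimes\nu)^{\otimes(p-1)}=0\qquad\text{for all }z,\mu,\nu .
\]
Let $\nu$ be uniform and $\mu=(1-\epsilon)\nu+\epsilon\delta_u$. Differentiating at $\epsilon=0$ gives $\int H(z,(u,v))\,dv=0$. The other identity follows in the same way. \hfill$\Box$

\subsubsection{Proof of (\ref{mom})}\label{secmom}

The moment of order $2q$ is the average over $t_1,\dots,t_{2qc}\in\Z_n$ of
\[
\E\int g^{\otimes2q}\,d\bigotimes_i\big(\delta_{Z_{t_i,k}}-\mathcal L(Z_{t_i,k})\big),
\]
where $\mathcal L$ denotes the law. This expectation vanishes if one of the pairs is independent of the others. By decoupling it is at most $K\|g\|_\infty^{2q}b(D)$ in modulus, where the vertices are $t_i$ and $t_i+k$, and $\mathcal G$ consists of the graphs which join every pair to some other pair. The codimension is at least $qc$. Apply Lemma \ref{count} with $\kappa=qc'$. \hfill$\Box$

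\subsubsection{Proof of (\ref{mean})}

Put $Y_{s,u,k}=H_k(Z_{s,k},Z_{s+u,k})$, so that $V_k=n^{-2}\sum_{s,u}Y_{s,u,k}$. By \eqref{tv} we may replace $\eta_k=\int H_k\,dC_k^{\otimes2}$ by $\int H_k\,d\bar P_k^{\otimes2}$. We have
\[
\E V_k-\int H_k\,d\bar P_k^{\otimes2}=\frac1{n^2}\sum_{s,u}e_{s,u,k},\qquad
e_{s,u,k}=\E Y_{s,u,k}-\int H_k\,d\big(\mathcal L(Z_{s,k})\otimes\mathcal L(Z_{s+u,k})\big).
\]
Let $\mu_u=\E H((U^1_0,U^2_0),(U^1_u,U^2_u))$ and $m_n=n^{-1}\sum_{u\in\Z_n}\mu_u$. By \eqref{deg}, $|\mu_u|\le Kb(u)$. We bound $e_{s,u,k}-\mu_u$ in terms of the four distances $|u|$, $|k|$, $|k+u|$, $|k-u|$.

If $|u|$, $|k+u|$ and $|k-u|$ are at least $d$, we decouple $Z_{s,k}$ from $Z_{s+u,k}$. Both $e_{s,u,k}$ and $\mu_u$ are then $O(b(d))$.

In the remaining cases $|k|\ge d$. At a cost of $Kb(d)$ we may then replace $H_k$ by $H$ and omit the second term of $e_{s,u,k}$. If $|u|$ and one of $|k\pm u|$ are also at least $d$, then the vertex $s$ or the vertex $s+k$ is at distance at least $d$ from the other three. By \eqref{deg} both quantities are again $O(b(d))$. If both $|k\pm u|$ are at least $d$, we decouple $\{s,s+u\}$ from $\{s+k,s+k+u\}$. The resulting expectation is exactly $\mu_u$ unless one of these two pairs wraps around. That happens for at most $2|u|$ values of $s$, and for these the expectation is $O(b(u))$.

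Let $d(u,k)$ be the second smallest of the four distances. We have shown that
\[
\sum_s|e_{s,u,k}-\mu_u|\le Kn\,b(d(u,k))+K|u|b(u).
\]
At most $K(x+1)^2$ pairs $(u,k)$ satisfy $d(u,k)\le x$. So the sum over $u$ and $k$ is at most $Kn$, and \eqref{mean} follows. \hfill$\Box$

\subsubsection{Proof of (\ref{cum})}

The cumulant is $n^Q$ times an average over $\Z_n^{3Q}$ of joint cumulants of $Q$ variables $Y_{s,u,k}$, with weights of modulus at most one. Let $\mathcal G$ be the family of graphs in Lemma \ref{par}, and let $D\ge1$. Since $\Gamma_{D-1}\notin\mathcal G$, there are two possibilities.

The parallelograms may split into two groups at distance at least $D$. Then the joint cumulant is $O(b(D))$ by decoupling.

Otherwise some vertex is at distance at least $D$ from all other vertices. Its parallelogram has $|k|\ge D$. By \eqref{Hk}, decoupling and \eqref{deg}, every joint moment which contains the corresponding variable is $O(b(D))$. Each term in the expression of the cumulant by moments has such a factor.

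So the joint cumulant is always $O(b(D))$. By Lemma \ref{par} the codimension is at least $3Q-(4Q+1)/3=(5Q-1)/3$, and Lemma \ref{count} applies. \hfill$\Box$

\subsubsection{Proof of (\ref{cov}) and (\ref{cub})}

We have
\[
4\pi^2n\Cov\big(S_n(\omega),S_n(\omega')\big)=n^{-3}\sum_{s,u,k,s',u',l}e^{-ik\omega_j+il\omega_{j'}}\Cov(Y_{s,u,k},Y_{s',u',l}).
\]
By the preceding proof, the moduli of the terms with $D>L$ add up to $O(L^{3-a})$, uniformly in $n$. Fix $L$. Configurations whose graph $\Gamma=\Gamma_L$ has $\dim W_\Gamma<3$ number $O(n^2)$ and are negligible. There are two types with $\dim W_\Gamma=3$.

\emph{Type A.} The vertices of one parallelogram span three dimensions. They are then distinct and are matched with the four vertices of the other. The matching must preserve the unique linear relation between them, so it is one of the eight symmetries of a square. Thus $(l,u')=(\pm k,\pm u)$ or $(\pm u,\pm k)$ on $W_\Gamma$.

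\emph{Type B.} Both spans have dimension two and meet in a line. All vertices take the same nonzero value at the vector which translates both parallelograms, so this line contains only one distinct vertex. Each parallelogram therefore has at most one vertex which is not equal to another of its own vertices. If two opposite vertices were equal, there would be two such vertices. So two adjacent vertices are equal. Hence $k=0$ or $u=0$ on $W_\Gamma$, and $l=0$ or $u'=0$. Both parallelograms are segments, and the two segments share one end.

In each of these finitely many cases the configurations are parametrized one-to-one by three free variables in $\Z_n$ and three integer offsets, which are bounded in terms of $L$. Only $O(n^2)$ configurations belong to two cases. Fix a case and the offsets. For all but $o(n^3)$ values of the free variables, the clusters of vertices which coincide on $W_\Gamma$ are at mutual distance at least $\log n$, and none of them wraps around. For these values $D$ depends only on the offsets. By decoupling and \eqref{Hk}, the covariance is within $o(1)$ of a constant, obtained by making the clusters independent and replacing $H_k$ by $H$ for unbounded lags. It remains to average the factor $e^{-ik\omega_j+il\omega_{j'}}$ over the free variables. Note that $0<j,j'<n/2$ for large $n$.

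In type A this average is zero unless $l=k$ on $W_\Gamma$ and $j=j'$. Two of the eight symmetries remain, and they contribute equally because $H$ is symmetric. The sum over the offsets tends to $4\pi^2\sigma^2(\omega)1\{\omega=\omega'\}$ as $L\to\infty$.

In type B the average is zero if $k$ or $l$ is a free variable. So $k=l=0$ on $W_\Gamma$, and there are four choices of the shared ends. Since $\int H_k(z,\cdot)\,dC_k=\eta_k+\frac12\psi_k^\circ(z)$, the sum over the offsets tends to
\[
4\sum_{k,l,t\in\Z}e^{-ik\omega+il\omega'}\,\tfrac14\Cov\big(\psi_k(U_0,U_k),\psi_l(U_t,U_{t+l})\big)=4\pi^2\Cov\big(\G(\omega),\G(\omega')\big).
\]
Both series converge absolutely by the bound for the terms with $D>L$. This proves \eqref{cov}.

For \eqref{cub}, expand as in Section \ref{secmom}. The quantity is $n^3$ times an average over $(k,l,t_1,\dots,t_6)\in\Z_n^8$ of $e^{-i(k-l)\omega_j}$ times an expectation. This expectation involves three pairs at lag $k$ and three at lag $l$. It is $O(b(D))$, where $\mathcal G$ consists of the graphs which join each of the six pairs to another one. The codimension is at least three, so the terms with $D>L$ again contribute $O(L^{3-a})$.

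For fixed $L$ only codimension three matters. In that case the six pairs form three couples. The equations which determine one $t_i$ in each couple already have rank three, so no further equation is imposed. The free variables are $k$, $l$ and one $t_i$ from each couple. As before, for fixed offsets the expectation is within $o(1)$ of a constant for all but $o(n^5)$ values of the free variables. The average of $e^{-i(k-l)\omega_j}$ is zero, and \eqref{cub} follows. \hfill$\Box$

\end{document}
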